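\documentclass[10pt,a4paper]{article}
\usepackage[margin=90pt]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Equiv}{\mathsf{Equiv}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\elim}{\mathsf{elim}}
\newcommand{\tot}[1]{\widetilde{#1}}
\newcommand{\Ext}[2]{\langle #1 \mid #2\rangle}

\title{On Higher Inductive Types in Higher Toposes}
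\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Type theory with strict univalent universes can be interpreted in every
Grothendieck $\infty$-topos, but it has remained open whether the
universes are closed under higher inductive types. This paper shows that
they are, for a general schema which allows indexed and
inductive-inductive families, infinitary constructors of any dimension,
and compositions of paths in the boundaries of constructors. The
resulting types compute judgmentally on every constructor and are
strictly stable under substitution. The same holds for higher
inductive-recursive types when the size of the universe is a Mahlo
cardinal, and in simplicial sets this condition is necessary. The
metatheory is classical.
\end{abstract}

\tableofcontents

\section{Introduction}

A higher inductive type is presented by constructors for its points, its
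paths and its higher cells~\cite{HoTT}. With such types and the
univalence axiom one can develop homotopy theory inside type theory, and
a main reason for doing so is that the results should hold in every
$\infty$-topos. For this it is not enough that each higher inductive type
exists. Families of types are defined by recursion into a universe, so
the universe has to contain the pushouts and truncations of its own
elements.

Coquand, Huber and M\"ortberg~\cite{CHM} achieved this in cubical sets
for spheres, the torus, suspensions, propositional truncations and
pushouts. They left as future work the semantics of a general schema and
the adaptation to simplicial sets. Cavallo and Harper~\cite{CH} gave a
schema for indexed higher inductive types with a computational cubical
semantics. These constructions rely on the particular form of the
fibrations in cubical models. The construction of Lumsdaine and
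Shulman~\cite{LS} applies to a presentation of any $\infty$-topos, but it
uses a fibrant replacement over the object of parameters, which destroys
smallness. When Shulman~\cite{Shu19} constructed strict univalent
universes in all Grothendieck $\infty$-toposes, he singled out their
closure under higher inductive types as the principal remaining question.
For higher inductive-inductive types there is a general notion of
signature~\cite{KK}, but the existence of the types was left open there.
Both these and higher inductive-recursive types are among the open
problems listed in~\cite{LS}.

\paragraph{Contributions}
We prove one existence theorem (Theorem~\ref{thm:main}) for a schema that
includes all of these kinds of definitions. It holds in every
type-theoretic model topos in the sense of~\cite{Shu19}, hence in
simplicial sets and in a presentation of every Grothendieck
$\infty$-topos. For each signature of the schema we obtain types which
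\begin{enumerate}
\item eliminate into families of any size, with a judgmental computation
  rule for each constructor, whatever its dimension;
\item commute strictly with substitution; and
\item belong to the universe of their parameters, compatibly with a
  cumulative hierarchy.
\end{enumerate}
The universes need only have inaccessible size, as in~\cite{Shu19},
unless the signature defines a recursive function with a large codomain.
In that case we need a Mahlo cardinal, and we show that this is optimal
(Proposition~\ref{prop:mahlo}). Unlike that of~\cite{CHM}, our
construction is not constructive.

The idea is to accept that the free construction is too large, and to
look for a small \emph{subalgebra} of it. The induction principle implies
that the large type is equivalent to a small one. This equivalence
provides operations with a small set of parameters, and a
L\"owenheim--Skolem argument gives a small subalgebra closed under them.
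The subalgebra is fibrant and equivalent to the whole, and we show that
every such subalgebra inherits the induction principle with its strict
computation rules.

\paragraph{Outline}
We first define signatures and algebras (Section~\ref{sec:sig}). We then
show how induction passes to subalgebras (Section~\ref{sec:transfer}),
find small subalgebras (Section~\ref{sec:small}), construct the large
algebra (Section~\ref{sec:exist}), and treat cumulativity
(Section~\ref{sec:univ}). Section~\ref{sec:tt} translates the result into
rules of type theory and gives examples. Section~\ref{sec:concl} discusses
what remains to be done and related work. A cardinality estimate is
proved in Appendix~\ref{sec:app}.

\section{Semantics of higher inductive types}

We work in a Grothendieck topos $\EE$ and use its internal extensional
type theory as notation. A \emph{family} over $Z$ is a map with codomain
$Z$. We fix a small site $\CC$ for $\EE$, with objects $I,J,\dots$. An
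\emph{element} of $Z$ is a member of some $Z(I)$, and the \emph{size} of
$Z$ is the number of its elements. For $\kappa$ inaccessible and larger
than $\CC$, an object is \emph{$\kappa$-small} if its size is less than
$\kappa$, and a family is $\kappa$-small if its fiber over each element
has less than $\kappa$ members. These are the $\kappa$-presentable
objects and the relatively $\kappa$-presentable maps. Such families are
closed under subfamilies, dependent sums and dependent products.

We assume that $\EE$ has a model structure with the following properties.
\begin{enumerate}[({A}1)]
\item It is right proper and cofibrantly generated, and its cofibrations
  are the monomorphisms.
\item There is an object $\II$ with a monomorphism $[0,1]\colon 1+1\to\II$
  such that every projection $Z\times\II\to Z$ is a weak equivalence.
\item Every fibration is a pullback of a fibration with fibrant base.
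\item For every sufficiently large inaccessible $\kappa$ there is a
  univalent $\kappa$-small fibration $\El$ over a fibrant object
  $U_\kappa$ with the \emph{realignment} property: if $Y$ is a
  $\kappa$-small fibration over $Z$ and $Z_0\subseteq Z$, any square
  exhibiting $Y|_{Z_0}$ as a pullback of $\El$ extends to one for $Y$.
\end{enumerate}
These hold in every type-theoretic model topos. Indeed (A1) is part of
the definition, and (A2) holds for the copower of $1$ by $\Delta^1$
because the model structure is simplicial and pullback preserves
copowers. Universes as in (A4) exist for all sufficiently large
inaccessibles, and also for arbitrarily large regular cardinals
\cite[Section~5, Theorem~5.22]{Shu19}, which gives (A3). Every
Grothendieck $\infty$-topos is presented by a type-theoretic model topos
\cite[Theorem~11.1]{Shu19}.

We fix sets of generating cofibrations and generating acyclic
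cofibrations. From now on $\kappa$ is an inaccessible for which (A4)
holds, larger than $\CC$, than $\II$, than these two sets and than the
codomains of their members. \emph{Small} means $\kappa$-small.

We use some standard facts. Dependent products along fibrations preserve
fibrations. A weak equivalence between fibrations over $Z$ remains one
after any base change. A family $N$ over $Z$ is a trivial fibration if
and only if it has an \emph{extension operation}~\cite{CCHM}: given $z:Z$,
$\varphi:\Omega$ and $u:[\varphi]\to N(z)$, it returns
$\ext(z,\varphi,u):N(z)$, equal to $u$ when $\varphi$ holds. Here $\Omega$
is the subobject classifier.

Function types, path types and open boxes are all instances of one
construction, a form of the extension types of~\cite{RS}. Let
$L\subseteq K$ be families over $Z$, let $Y$ be a family over $K$, and let
$e$ be a section of $Y$ over $L$. We write $\Ext{\Pi_KY}{e}$ for the
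family over $Z$ of sections of $Y$ that extend $e$.

\begin{definition}
The inclusion $L\subseteq K$ is \emph{flat} if for every acyclic
cofibration $Z'\subseteq Z''$ over $Z$ the inclusion
$K_{Z'}\cup L_{Z''}\subseteq K_{Z''}$ is acyclic, where subscripts denote
pullback. It is \emph{anodyne} if this holds for every monomorphism
$Z'\subseteq Z''$ over $Z$.
\end{definition}

Both notions are stable under base change.

\begin{lemma}\label{lem:flat}
The inclusion $\emptyset\subseteq K$ is flat if $K$ is a fibration. The
constant inclusion of a union of faces in $\II^n$ is flat. For
$\varphi\colon Z\to\Omega$ and $\epsilon\in\{0,1\}$, the inclusions
$[\varphi]\times\{\epsilon\}\subseteq[\varphi]\times\II$ and
$\{\epsilon\}\cup([\varphi]\times\II)\subseteq\II$ are anodyne.
\end{lemma}
\begin{proof}
The first claim is right properness. By (A2), product with $\II^n$
preserves weak equivalences. So does product with a union of faces, by
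the gluing lemma and induction on the number of faces. The second claim
follows by 2-out-of-3. In the last two cases the inclusion to be tested
has the form
$(Y'\times\II)\cup(Y\times\{\epsilon\})\subseteq Y\times\II$ with
$Y'\subseteq Y$, and this is acyclic by (A2) and 2-out-of-3.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $L\subseteq K$ be flat and let $p\colon Y\to Y'$ be a map over $K$.
The induced map $\Ext{\Pi_KY}{e}\to\Ext{\Pi_KY'}{pe}$ is a fibration if
$p$ is one. It is a trivial fibration if $p$ is one, or if $p$ is a
fibration and $L\subseteq K$ is anodyne. It is a weak equivalence if $p$
is a weak equivalence between fibrations over $K$.
\end{lemma}
\begin{proof}
A lifting problem for this map against $Z'\subseteq Z''$ transposes to one
for $p$ against $K_{Z'}\cup L_{Z''}\subseteq K_{Z''}$. This gives the
first two claims. The last follows from Ken Brown's lemma in the model
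category of objects under $L$ and over $K$.
\end{proof}

\subsection{Signatures and algebras}\label{sec:sig}

Fix an object $\Gamma$ of parameters. A \emph{context} is an object over
$\Gamma$. A signature $\Sig$ is a finite list of declarations of sorts and
constructors. By induction on its length we define the category of
$\Sig$-algebras in each context $\Delta$, the reindexing
$X\mapsto\sigma^*X=X_{\Delta'}$ along $\sigma\colon\Delta'\to\Delta$, and
an algebra $\DD$ in context $\Gamma$ all of whose reindexings are
terminal. For the empty signature these categories are trivial. We
suppress the canonical isomorphisms of reindexing.

Suppose that $\Sig$ is given. A \emph{telescope} $F$ assigns to each
algebra $X$ in context $\Delta$ an object $F(X)$ over $\Delta$, and a
\emph{type} $B$ over $F$ assigns to it a family $B(X)$ over $F(X)$. Both
are functorial and commute with reindexing. We write $fa$ for the action
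of a morphism $f$ on $a$, and $\bar a$ for the image of $a:F(X)$ in
$F(\DD)$. A \emph{term} of $B$ is a choice of sections of all the $B(X)$
that commutes with morphisms and reindexing. An \emph{arity} is a type
over the empty telescope, whose value in context $\Delta$ is $\Delta$. We
only use the following telescopes and types, each taken together with its
finite derivation.

\begin{definition}\label{def:types}
Telescopes are generated from the empty one by $F.B$, for a type $B$ over
$F$, and by $F.K$, for a family $K$ over $F(\DD)$. Their values at $X$ are
$\Sigma(a:F(X))\,B(X)(a)$ and $\Sigma(a:F(X))\,K(\bar a)$. The types over
$F$ are:
\begin{enumerate}
\item $S(t)$, where $S$ is a sort of arity $A$ and $t$ is a term of $A$
  over $F$. Its fiber at $a$ is $X_S(t\,a)$, with $X_S$ as defined below.
\item An \emph{external type} $C$, that is, a fibration over $F(\DD)$. Its
  fiber at $a$ is $C(\bar a)$.
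\item $\Sigma\,B_1\,B_2$, for $B_1$ over $F$ and $B_2$ over $F.B_1$.
\item $\Ext{\Pi_KB}{e}$, where $L\subseteq K$ is flat over $F(\DD)$, $B$
  is a type over $F.K$, and $e$ is a term of $B$ over $F.L$. We call $K$
  a \emph{shape}.
\end{enumerate}
\end{definition}

\begin{definition}
A signature $\Sig$ can be extended in two ways.
\begin{enumerate}
\item A \emph{sort} $S$ is declared by an arity $A$ and a fibration $D$
  over $A(\DD)$, its \emph{value type}. An algebra $X$ acquires a family
  $X_S$ over $A(X)$, with total object $\tot X_S$, and a map
  $X_S(a)\to D(\bar a)$. A morphism $f\colon X\to Y$ acquires a map
  $X_S(a)\to Y_S(fa)$ over $D(\bar a)$. We put $\DD_S=D$.
\item A \emph{constructor} $c$ is declared by an arity $A$, a type $B$
  over $A$, and a section $d$ of $B(\DD)$. An algebra $X$ acquires a
  section $c$ of $B(X)$ with $\overline{c(a)}=d(\bar a)$. Morphisms must
  commute with $c$. The new section of $\DD$ is $d$.
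\end{enumerate}
\end{definition}

The map $X_S(a)\to D(\bar a)$ is the recursive function of an
inductive-recursive definition, and $d$ is its defining clause at $c$.
For higher inductive and inductive-inductive types we take every $D$ to
be $1$ and use no external types in $B$ other than in the role of shapes.
Then $d$ is unique and can be ignored.

A morphism $f\colon X\to Y$ induces for each type $B$ over $F$ a
\emph{comparison map} $B(X)(a)\to B(Y)(fa)$ of families over $F(X)$. For
an arity this is just $A(X)\to A(Y)$. The comparison map at a sort $S$ of
arity $A$ is $\tot X_S\to A(X)\times_{A(Y)}\tot Y_S$.

\begin{definition}
An algebra $X$ is \emph{fibrant} (resp.\ \emph{small}) if every family
$X_S$ is a fibration (resp.\ small). A morphism is a \emph{fibration}
(resp.\ \emph{monic}, an \emph{equivalence}) if its comparison map at
every sort is a fibration (resp.\ a monomorphism, a weak equivalence). An
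algebra $X$ in context $\Delta$ is \emph{inductive} if it is fibrant and,
for every $\sigma\colon\Delta'\to\Delta$, every fibration of algebras
$P\to\sigma^*X$ has a section in the category of algebras.
\end{definition}

The algebra $\DD$ is fibrant, and so is the domain of any fibration with
fibrant codomain. As we explain in Section~\ref{sec:rules}, being
inductive is the dependent elimination rule with strict computation
rules. Recall that an inaccessible $\kappa$ is \emph{Mahlo} if every
closed unbounded subset of $\kappa$ contains a regular cardinal.

\begin{definition}
A signature is \emph{$\kappa$-bounded} if its external types and shapes
are $\kappa$-small families and, in addition, either its value types are
$\kappa$-small families or $\kappa$ is Mahlo.
\end{definition}

There is no condition on the size of $\Gamma$, which will usually involve
$U_\kappa$ itself.

\begin{theorem}\label{thm:main}
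Every $\kappa$-bounded signature over $\Gamma$ has a $\kappa$-small
inductive algebra in context~$\Gamma$.
\end{theorem}

The proof is completed in Section~\ref{sec:exist}. We begin with two
lemmas about types.

\begin{lemma}\label{lem:types}
Let $B$ be a type and $f\colon X\to Y$ a morphism.
\begin{enumerate}[(a)]
\item If $X$ is fibrant, $B(X)$ is a fibration. If $X$ and the external
  types and shapes of $B$ are small, $B(X)$ is small.
\item If $f$ is a fibration, or monic, so is its comparison map at $B$.
\item If $f$ is an equivalence of fibrant algebras, its comparison map at
  $B$ is a weak equivalence.
\end{enumerate}
In particular, a monic equivalence of fibrant algebras induces an acyclic
cofibration on each arity.
\end{lemma}
\begin{proof}
By induction on $B$. For $S(t)$, the family and the comparison map are
base changes of those at $S$. For an external type the family is a base
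change of $C$ and the comparison map is invertible. For
$\Sigma\,B_1\,B_2$, the comparison map is the one at $B_2$ followed by a
pullback of the one at $B_1$ along the projection of $B_2(Y)$. In case (c)
this projection is a fibration, and we use right properness. For
$\Ext{\Pi_KB}{e}$, note that $a$ and $fa$ have the same image in $F(\DD)$,
hence the same shape, and that $f$ preserves $e$. The claims about
fibrations and weak equivalences then follow from Lemma~\ref{lem:ext},
and the others are immediate.
\end{proof}

For $d:B(\DD)(\bar a)$ we write $B(X)(a)_d$ for the fiber of $B(X)(a)$
over $d$.

\begin{lemma}\label{lem:limits}
The algebras in any context have all set-indexed limits, and reindexing
along any $\sigma$ has a right adjoint $\sigma_*$. For every type $B$ the
canonical map
\begin{equation}\label{eq:lim}
  B(\lim\nolimits_jX_j)(a)_d\longrightarrow\lim\nolimits_jB(X_j)(\pi_ja)_d
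\end{equation}
is invertible. The same formula describes $\sigma_*$, with $j$ ranging
internally over the fibers of $\sigma$, with $\lim$ the dependent product
and with $\pi$ the counit.
\end{lemma}
\begin{proof}
By induction on the signature. For a new sort we take the right-hand side
of \eqref{eq:lim} as the definition. Then \eqref{eq:lim} holds for all
types, by induction on the type. For an external type both sides are
singletons. For a sum, a compatible family of pairs is a pair of
compatible families. For $\Ext{\Pi_KB}{e}$, limits commute with $\Pi_K$,
and the boundary condition holds in the limit if and only if it holds in
each component, since $e$ commutes with the $\pi_j$. For a new
constructor, \eqref{eq:lim} lets us define $c(a)$ by its components
$c(\pi_ja)$. In both cases the universal property extends componentwise
to the new datum.
\end{proof}

Given $p\colon P\to\sigma^*X$, we write $\Pi_\sigma P\to X$ for the
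pullback of $\sigma_*p$ along the unit $X\to\sigma_*\sigma^*X$. Morphisms
$Y\to\Pi_\sigma P$ over $X$ correspond to morphisms $\sigma^*Y\to P$ over
$\sigma^*X$. By \eqref{eq:lim}, each comparison map of
$\Pi_\sigma P\to X$ is a dependent product, along a base change of
$\sigma$, of a base change of the comparison map of $p$. So
$\Pi_\sigma P\to X$ is monic if $p$ is, and it is a fibration if $p$ and
$\sigma$ are.

\subsection{Induction for equivalent subalgebras}\label{sec:transfer}

\begin{lemma}\label{lem:factor}
Every morphism $P\to H$ of fibrant algebras factors as a monic
equivalence $j\colon P\to P'$ followed by a fibration $P'\to H$.
\end{lemma}
\begin{proof}
By induction on the signature. Suppose that $j$ is constructed for the
earlier declarations, and let $A$ be the arity of the next one. By
Lemma~\ref{lem:types}, $A(P)\to A(P')$ is an acyclic cofibration.

For a sort $S$, put $Z'=A(P')\times_{A(H)}\tot H_S$ and factor
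$\tot P_S\to Z'$ as an acyclic cofibration $\tot P_S\to\tot P'_S$ followed
by a fibration. The map from $P'_S$ to the value type goes through $H_S$.
The projection $A(P)\times_{A(P')}\tot P'_S\to\tot P'_S$ is a weak
equivalence by right properness. So the comparison map of $j$ at $S$ is a
monic weak equivalence.

For a constructor $c$ with result type $B$, the comparison map of
$P'\to H$ at $B$ is a fibration. The constructor of $H$ gives a section of
its codomain over $A(P')$, and the constructor of $P$ gives a lift of this
section over $A(P)$. We extend this lift along the acyclic cofibration
$A(P)\to A(P')$ and take the result as the constructor of $P'$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $i\colon Q\to H$ be a monic equivalence of fibrant algebras. If $H$ is
inductive, so is $Q$.
\end{proposition}
\begin{proof}
The hypotheses are stable under reindexing, so it is enough to find a
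section of a fibration $p\colon P\to Q$. We factor $ip$ as in
Lemma~\ref{lem:factor}, making a particular choice at each sort $S$. Put
$Z=A(P)\times_{A(Q)}\tot Q_S$ and consider
\[
  Z\longrightarrow A(P)\times_{A(H)}\tot H_S\longrightarrow
  A(P')\times_{A(H)}\tot H_S=Z'.
\]
The first map is a base change of the comparison map of $i$, which is a
monic weak equivalence between fibrations over $A(Q)$. The second is a
pullback of the acyclic cofibration $A(P)\to A(P')$ along a fibration.
Hence $Z\to Z'$ is an acyclic cofibration. By (A3), the fibration
$\tot P_S\to Z$ is the restriction of a fibration $\tot P'_S\to Z'$. The
inclusion $\tot P_S\to\tot P'_S$ is acyclic by right properness, so this
is a factorization of the required kind.

Since $H$ is inductive, $P'\to H$ has a section $s$. We show by induction
on the signature that $si=js'$ for a section $s'$ of $p$. For a sort $S$,
let $a:A(Q)$ and $x:Q_S(a)$. Then $s(ix)$ lies over the point
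$(js'a,ix)$ of $Z'$, which is the image of the point $(s'a,x)$ of $Z$.
As $\tot P'_S$ restricts to $\tot P_S$ over $Z$, we have $s(ix)=j(y)$ for
a unique $y:P_S(s'a)$ over $x$, and we put $s'x=y$. For a constructor,
$s'$ commutes with it because $si$ does and $j$ is monic on its result
type.
\end{proof}

\subsection{Small subalgebras}\label{sec:small}

A \emph{subalgebra} of $X$ is given by a monic morphism into $X$. Let
$|X|$ be the disjoint union of the sets of elements of the $\tot X_S$. To
each element $b$ of $B(X)$, lying over $a\in F(X)(I)$, we associate a
family of members of $|X|$, its \emph{leaves}:
\begin{itemize}
\item for $S(t)$ the only leaf is $b$ itself, as an element of $\tot X_S$;
\item for an external type there are no leaves;
\item for a sum the leaves are those of the two components;
\item for $\Ext{\Pi_KB}{e}$, the element $b$ is a compatible family of
  elements $b_{f,k}$, indexed by $f\colon J\to I$ and $k\in K(\bar af)$,
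  and its leaves are those of all the $b_{f,k}$.
\end{itemize}
The leaves of an element of a telescope are those of its components. By
induction, an element is determined by its image in the value at $\DD$
together with its family of leaves, and the indexing set of this family
depends only on that image. Every leaf of a restriction of an element is
a restriction of one of its leaves.

\begin{lemma}\label{lem:sub}
The subalgebras $Y$ of $X$ correspond to the subsets $T=|Y|$ of $|X|$ such
that:
\begin{enumerate}[({R}1)]
\item $T$ is a subsheaf of each $\tot X_S$;
\item if $x\in T$ lies over $a$ in $A(X)$, the leaves of $a$ are in $T$;
\item for each constructor $c$, if the leaves of $a$ are in $T$, so are
  those of $c(a)$.
\end{enumerate}
For $a$ in $F(Y)$, the members of $B(Y)(a)$ are the members of $B(X)(a)$
with leaves in $T$.
\end{lemma}
\begin{proof}
The last claim follows by induction on $B$. For an extension type we use
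that the boundary condition holds in $Y$ if and only if it holds in $X$,
as the inclusion is monic and preserves $e$. The first claim follows by
induction on the signature: (R1) and (R2) say that $T$ defines a subfamily
of $X_S$ over $A(Y)$, and (R3) says that $c$ restricts to $Y$.
\end{proof}

In particular, any intersection of subalgebras is a subalgebra. For
$T\subseteq|X|$, let $T^+$ consist of $T$ and of those elements of the
arities $A(X)$, for all declarations, whose leaves are in $T$.

\begin{definition}
A \emph{Skolem function} on $X$ consists of an infinite cardinal
$\nu<\kappa$, at least the size of $\CC$, and a function assigning to each
$M\subseteq|X|^+$ of size at most $\nu$ a subset $\sk(M)\subseteq|X|$ of
size less than $\kappa$. A subset $T\subseteq|X|$ is \emph{closed} if
$\sk(M)\subseteq T$ for all such $M\subseteq T^+$.
\end{definition}

The following is proved in Appendix~\ref{sec:app}. It is the only place
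where a Mahlo cardinal is used.

\begin{proposition}\label{prop:skolem}
Let $X$ be an algebra for a $\kappa$-bounded signature in a small context.
For every Skolem function on $X$ there is a small closed subalgebra.
\end{proposition}

We apply this twice. The first application shows that inductive algebras
are small up to homotopy. For a fibration $Y$ over $Z$, consider the
fibration
\[
  \Sm_\kappa(Y)=\Sigma(w:U_\kappa)\,\Equiv(Y,\El\,w)
\]
over $Z$, where $\Equiv$ is the usual type of equivalences. A section
gives a weak equivalence from $Y$ to a small fibration. Conversely, if $Y$
is weakly equivalent to some $\El\,w_0$, then $\Sm_\kappa(Y)$ is weakly
equivalent to $\Sigma(w:U_\kappa)\,\Equiv(\El\,w_0,\El\,w)$, and so is a
trivial fibration by univalence (compare~\cite{Rijke}).

\begin{proposition}\label{prop:ess}
Let $H$ be an inductive algebra in context $\Gamma$ for a
$\kappa$-bounded signature. For each sort $S$, of arity $A$, the fibration
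$\Sm_\kappa(H_S)$ over $A(H)$ is trivial.
\end{proposition}
\begin{proof}
The generating cofibrations have small codomains, so it is enough to show
that the fibration is trivial after pullback along each map $Z\to A(H)$
with $Z$ small. Such a map factors through $A(H_Z)$, and $H_Z$ is
inductive. We may therefore assume that $\Gamma$ is small, and we have to
show that $H_S$ is weakly equivalent over $A(H)$ to a small fibration.

For each sort, choose solutions to all lifting problems of its family in
$H$ against the generating acyclic cofibrations. Let $\nu$ bound the sizes
of these cofibrations. Let $\sk(M)$ consist of the values of the chosen
solutions to those problems whose two horizontal maps take their values
in $M$. This is a Skolem function, and a closed subalgebra is fibrant. So
Proposition~\ref{prop:skolem} gives a small fibrant subalgebra
$Y\subseteq H$. Factor the inclusion as $Y\to Y'\to H$ by
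Lemma~\ref{lem:factor}.

The map $A(Y)\to A(Y')$ is an acyclic cofibration and $U_\kappa$ is
fibrant, so $Y_S$ extends to a small fibration $W$ over $A(Y')$. The
inclusion of total objects $\tot Y_S\to\tot W$ is acyclic. By lifting,
$\tot Y_S\to\tot Y'_S$ extends to a map $W\to Y'_S$ over $A(Y')$, which is
a weak equivalence by 2-out-of-3. Now $Y'\to H$ has a section $s$, since
$H$ is inductive. Hence $H_S(a)$ is a retract of $Y'_S(sa)$, and so $H_S$
is a homotopy retract over $A(H)$ of the small fibration $W'(a)=W(sa)$.

We conclude as in~\cite{Shu16,dJE}. Let $u\colon H_S\to W'$ and
$v\colon W'\to H_S$ be maps over $A(H)$ with $vu$ homotopic to the
identity. The towers obtained by iterating $vu$ on $H_S$ and $uv$ on $W'$
are interleaved, so they have the same homotopy limit in $\EE/A(H)$. The
homotopy limit of the first is $H_S$. That of the second is the fibration
of sequences $(x_n)$ in $W'$ with paths from $uv\,x_{n+1}$ to $x_n$, which
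is small.
\end{proof}

The second application turns a homotopical bound into a strict one. The
context is now arbitrary, so we can only use operations that commute with
reindexing.

\begin{proposition}\label{prop:shrink}
Let $H$ be a fibrant algebra in context $\Gamma$. Suppose given, for each
sort $S$ of arity $A$, a weak equivalence $r\colon H_S\to W_S$ to a
fibration over $A(H)$. Then $H$ has a fibrant subalgebra $Q$, whose
inclusion is an equivalence, with the following property. For any
$\kappa$ and any $\sigma\colon\Delta\to\Gamma$ such that the signature is
$\kappa$-bounded over $\Delta$ and the $W_S$ are $\kappa$-small over
$\Delta$, the algebra $Q_\Delta$ is $\kappa$-small.
\end{proposition}
\begin{proof}
For $a:A(H)$ and $w:W_S(a)$, put
\[
  N_S(a,w)=\Sigma(x:H_S(a))\,\Path_{W_S(a)}(r\,x,w).
\]
As $r$ is a weak equivalence, $N_S$ is a trivial fibration over
$\tot W_S$. Choose an extension operation for it. Call a subalgebra $Y$
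\emph{saturated} if the following holds for every sort: whenever
$a:A(Y)$ and the first component of $u:[\varphi]\to N_S(a,w)$ takes its
values in $Y_S(a)$, the first component of $\ext(a,w,\varphi,u)$ is in
$Y_S(a)$. Let $Q$ be the intersection of all saturated subalgebras. It is
saturated.

\emph{Fibrancy.} We work over $A(Q)$, and let $N'_S\subseteq N_S$ be
defined by the condition $x:Q_S(a)$. The extension operation restricts to
$N'_S$, so $N'_S\to W_S$ is a trivial fibration. In particular, the
family $\Sigma(w:W_S(a))\,N'_S(a,w)$ is a fibration over $A(Q)$. The
family $Q_S$ is a retract of it, by the map
$\iota\,x=(r\,x,x,\lambda i.\,r\,x)$ and the projection to $x$. Hence
$Q_S$ is a fibration.

\emph{Equivalence.} The projection to $x$ is a pullback of an endpoint
map of the path fibration of $W_S$, so it is a trivial fibration. Hence
$\iota$ is a weak equivalence, and so is its composite $Q_S\to W_S$ with
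$N'_S\to W_S$. This composite is the restriction of $r$. By 2-out-of-3,
$Q_S\to H_S$ is a weak equivalence over $A(Q)$.

\emph{Size.} Smallness of a family is tested on elements, and each element
of $\Delta$ comes from a small object. So we may assume that $\Delta$ is
small. Define a Skolem function on $H_\Delta$ as follows: $\sk(M)$
consists of the first components of the elements $\ext(a,w,\varphi,u)$
such that $a$ and the first components of all the values of $u$ are in
$M$. The element $u$ is a family indexed by a sieve, so any $\nu$ as in
the definition will do. The set $\sk(M)$ is small because $w$, $\varphi$
and the paths in $W_S$ range over small sets.
Proposition~\ref{prop:skolem} gives a small saturated subalgebra
$Y\subseteq H_\Delta$.

The subalgebra $\Pi_\sigma Y\subseteq H$ consists, internally, of those
$x$ that belong to $Y$ at every point of the corresponding fiber of
$\sigma$. The operation $\ext$ does not depend on this point, so
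$\Pi_\sigma Y$ is saturated. Therefore $Q\subseteq\Pi_\sigma Y$, that is,
$Q_\Delta\subseteq Y$.
\end{proof}

\subsection{Existence of inductive algebras}\label{sec:exist}

It remains to construct one inductive algebra, with no bound on its size.
As in~\cite{LS}, we add fillers freely, and we obtain stability under
reindexing from dependent products.

\begin{proposition}\label{prop:exist}
Every signature over $\Gamma$ has an inductive algebra in context
$\Gamma$.
\end{proposition}
\begin{proof}
A \emph{lifting structure} on an algebra $X$ is a choice of solutions to
all lifting problems of the maps $\tot X_S\to A(X)$ against the generating
acyclic cofibrations. Fix one on $\DD$. Let $\mathcal K$ be the category
of algebras in context $\Gamma$ with a lifting structure that is
preserved by the morphism to $\DD$. Its morphisms are those that preserve
the lifting structures.

\emph{The category $\mathcal K$ is complete.} A lifting problem in a limit
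of algebras gives one in each component. The chosen solutions are
compatible and lie over the chosen solution in $\DD$, so by
\eqref{eq:lim} they define a solution in the limit. With this structure
the limit of algebras is a limit in $\mathcal K$.

\emph{It has a weakly initial set.} Let $\lambda$ be an infinite regular
cardinal larger than $\CC$, than the generating acyclic cofibrations and
their number, and than the total objects of the shapes in the signature.
Every element has less than $\lambda$ leaves. Let $\mu=\mu^\lambda$ be an
infinite cardinal bounding the sizes of the arities $A(\DD)$. Let $X$ be
in $\mathcal K$. If $T\subseteq|X|$ has size at most $\mu$, so does $T^+$,
since an element of $A(X)$ is determined by its image in $A(\DD)$ and its
leaves. One step of closure under (R1)--(R3) and the chosen solutions
therefore adds at most $\mu$ elements to $T$. Each instance of these
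conditions depends on less than $\lambda$ members of $T$, so the closure
of the empty set is reached after $\lambda$ steps. Thus $X$ has a
subobject in $\mathcal K$ of size at most $\mu$, and up to isomorphism
such objects form a set.

A complete, locally small category with a weakly initial set has an
initial object~\cite[Theorem~V.6.1]{MacLane}. Let $H$ be initial in
$\mathcal K$. It is fibrant. Let $p\colon P\to H$ be a fibration. We can
solve a lifting problem in $P$ by taking the chosen solution in $H$ and
lifting it along the comparison map. This makes $p$ a morphism of
$\mathcal K$, so it has a section by initiality.

\emph{Reindexing.} Let $p\colon P\to\sigma^*H$ be a fibration, with
$\sigma\colon\Delta\to\Gamma$ arbitrary. By (A3), its comparison map at
each sort $S$ is a pullback of a fibration with fibrant base $V_S$. By
induction on the signature we build a fibration $\tau\colon G\to\Gamma$
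and a generic fibration of algebras $q\colon R\to\tau^*H$. We start with
$G=\Gamma$. For a sort $S$ of arity $A$ we extend $G$ by a variable of
type
\[
  \Pi(a':A(R))\,\bigl(H_S(qa')\to V_S\bigr),
\]
which classifies the comparison map of $q$ at $S$. For a constructor $c$
with arity $A$ and result type $B$ we extend $G$ by a variable of type
\[
  \Pi(a':A(R))\,\{\,b':B(R)(a')\mid qb'=c(qa')\,\},
\]
which is the constructor of $R$. Both types are fibrations over $G$ by
Lemma~\ref{lem:types}. By construction, $p$ is the reindexing of $q$ along
a map $\Delta\to G$ over $\Gamma$. Since $\tau$ and $q$ are fibrations, so
is $\Pi_\tau R\to H$, which thus has a section. So $q$ has a section, and
so does $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an inductive algebra $H$ by Proposition~\ref{prop:exist}.
Proposition~\ref{prop:ess} gives weak equivalences $H_S\to W_S$ to small
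fibrations. Proposition~\ref{prop:shrink} then gives a small fibrant
subalgebra $Q$ whose inclusion is an equivalence, and $Q$ is inductive by
Proposition~\ref{prop:transfer}.
\end{proof}

\subsection{Cumulative universes}\label{sec:univ}

The algebra $Q$ can be chosen for all universe levels at once. Let
$\kappa_0<\kappa_1<\cdots$ be sufficiently large inaccessibles. Suppose
that the universes are nested,
$U_{\kappa_0}\subseteq U_{\kappa_1}\subseteq\cdots$, and that their
fibrations $\El$ are pulled back from one fibration over an object $V$,
along compatible maps $U_{\kappa_n}\to V$. In a type-theoretic model topos
this can always be arranged. We factor a classifying map
$U_{\kappa_n}\to U_{\kappa_{n+1}}$ as a monomorphism followed by a trivial
fibration, and take the middle object as the next universe. For $V$ we
take a universe for a larger regular cardinal and use realignment.

\begin{proposition}\label{prop:cumul}
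Let $\Gamma$ be the union of a chain
$\Gamma_0\subseteq\Gamma_1\subseteq\cdots$, and let $\Sig$ be a signature
over $\Gamma$ that is $\kappa_n$-bounded over $\Gamma_n$ for each $n$.
There is an inductive algebra $Q$ in context $\Gamma$ and, for each sort,
classifying maps $A(Q_{\Gamma_n})\to U_{\kappa_n}$ for $Q_S$ that extend
one another.
\end{proposition}
\begin{proof}
Take $H$ as in Proposition~\ref{prop:exist}. By
Proposition~\ref{prop:ess} we can successively choose sections of
$\Sm_{\kappa_n}(H_S)$ over $A(H_{\Gamma_n})$, each extending the previous
one. Their union gives a map $A(H)\to V$, classifying a fibration $W_S$
that is $\kappa_n$-small over $\Gamma_n$, and an equivalence
$H_S\to W_S$. Propositions~\ref{prop:shrink} and~\ref{prop:transfer} give
an inductive $Q$ that is $\kappa_n$-small over each $\Gamma_n$. The
classifying maps are chosen successively by realignment.
\end{proof}

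Taking for $\Gamma_n$ the spans in $U_{\kappa_n}$, for example, we get a
pushout operation that commutes strictly with the inclusions of
universes.

\section{Higher inductive types in type theory}\label{sec:tt}

A type-theoretic model topos interprets Martin-L\"of type theory with a
univalent universe $U_\kappa$ for each sufficiently large inaccessible
$\kappa$~\cite[Theorem~6.3]{Shu19}. We interpret identity types by path
types. To state computation rules for higher constructors we use
dependent paths, and more generally cubes with a given boundary, whose
strict stability is treated in~\cite{Weinberger}.

\subsection{The rules for a signature}\label{sec:rules}

A definition consists of a closed telescope of parameters, interpreted by
$\Gamma$, and a list of sorts and constructors. Their arities are built
from earlier sorts and external types by dependent sums, by dependent
products over external types, and by types of paths and cubes. A typical
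constructor has the form
\[
  c:(a:A)\,(i_1,\dots,i_n:\II)\to S(t)\,[\varphi\mapsto e],
\]
which means that its result type is $\Ext{\Pi_{\II^n}S(t)}{e}$. This is
the pattern of~\cite[Section~3.2]{CHM}, with several sorts that may be
indexed over each other. The terms $t$ and $e$ are built from variables
and earlier constructors by pairing, projection, abstraction, application
and gluing along faces. They may also contain any terms of the ambient
theory whose free variables are parameters, external variables or values
of the recursive functions. All these operations commute with morphisms of
algebras, so by Lemma~\ref{lem:flat} the definition is a signature. Let
$Q$ be the algebra given by Theorem~\ref{thm:main}.

\paragraph{Formation}
For each sort we fix a map $A(Q)\to U_\kappa$ classifying $Q_S$. It sends
parameters and indices to a code, and the type is the decoding of this
code. The recursive function is the map $Q_S(a)\to D(\bar a)$.

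\paragraph{Introduction}
The constructors are those of $Q$. Their boundary equations, and the
clauses $\overline{c(a)}=d(\bar a)$ of the recursive functions, are
equalities of maps in $\EE$. So they hold judgmentally.

\paragraph{Elimination}
Consider a fibration $P\to Q$. For $a':F(P)$ over $a$ and $b:B(Q)(a)$,
write $B^\bullet(a',b)$ for the fiber of the comparison map over $b$, and
write $S^\bullet$ for this family at a sort. Definition~\ref{def:types}
gives
\begin{align*}
  S(t)^\bullet(a',x)&=S^\bullet(t\,a',x),\\
  C^\bullet(a',y)&=1,\\
  (\Sigma\,B_1\,B_2)^\bullet(a',(b_1,b_2))
    &=\Sigma(b_1':B_1^\bullet(a',b_1))\,B_2^\bullet((a',b_1'),b_2),\\
  \Ext{\Pi_KB}{e}^\bullet(a',g)
    &=\Ext{\Pi(k:K)\,B^\bullet((a',k),g\,k)}{e\,a'}.
\end{align*}
These are the usual types of induction hypotheses. So a fibration over $Q$
amounts to a motive $S^\bullet$ for each sort and a method
$m_c(a'):B^\bullet(a',c(a))$ for each constructor. A section consists of
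functions $\elim\,x:S^\bullet(\elim\,a,x)$, for $x:Q_S(a)$, such that
\[
  \elim\,(c(a))=m_c(\elim\,a).
\]
Here $\elim$ acts componentwise on pairs and pointwise on functions and
cubes. Form the context $G$ of all motives, with values in a universe of
any size, and all methods, as in the proof of
Proposition~\ref{prop:exist}. Since $Q$ is inductive, the generic
fibration over $Q_G$ has a section. We fix one.

\medskip
Each operation has now been chosen once, in a generic context, and its
instances are obtained by precomposition, as in~\cite{KL}. They therefore
commute strictly with substitution. We have proved:

\begin{corollary}
Every Grothendieck $\infty$-topos has a presentation which interprets
type theory with strict univalent universes $U_\kappa$, for all
sufficiently large inaccessibles $\kappa$, closed under the higher
inductive and higher inductive-inductive types of the schema. If $\kappa$
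is Mahlo, $U_\kappa$ is also closed under its higher inductive-recursive
types. All computation rules are judgmental and all operations are
strictly stable under substitution.
\end{corollary}

In~\cite{HoTT} a dependent path is expressed as an identification between
a transport and an endpoint. The two types are equivalent, and the
judgmental rule for a path constructor then gives the propositional rule
stated there. The rules for point constructors remain judgmental.

\subsection{Examples}

\paragraph{Pushouts, truncations and $W$-types}
For pushouts, $\Gamma$ is the type of spans $u\colon C\to A$,
$v\colon C\to B$ in $U_\kappa$. There is one sort $S$, with constructors
$\mathsf{inl}:A\to S$, $\mathsf{inr}:B\to S$ and
\[
  \mathsf{push}:(z:C)\to\Path_S(\mathsf{inl}(u\,z),\mathsf{inr}(v\,z)).
\]
Spheres and suspensions are similar. The propositional truncation has a
constructor $(x\,y:S)\to\Path_S(x,y)$, and a $W$-type has a constructor
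$(x:A)\,(B(x)\to S)\to S$. The localization at a family of maps combines
these two features.

\paragraph{Compositions in boundaries}
For a sort $S$ of arity $A$ and $\epsilon\in\{0,1\}$ we may declare a
constructor $\mathsf{fill}$ with arguments
\[
  \alpha:\Pi_\II A,\qquad\varphi:\Omega,\qquad x:S(\alpha\,\epsilon),\qquad
  u:\Ext{\Pi(i:\II,\varphi)\,S(\alpha\,i)}{(i=\epsilon)\mapsto x}
\]
and result type
$\Ext{\Pi(i:\II)\,S(\alpha\,i)}{(i=\epsilon)\mapsto x,\ \varphi\mapsto u\,i}$.
This is allowed by Lemma~\ref{lem:flat} and because $\Omega$ is small and
fibrant. The result type is formed along an anodyne inclusion, so by
Lemma~\ref{lem:ext} both $B(\DD)$ and $B^\bullet$ are trivial fibrations.
We can thus fix the clause $d$, and a method in the generic context, once
and for all. Later constructors may then use composites and inverses of
paths, and transport along paths of indices, in their boundaries. This
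covers the torus whose square is attached to $p\cdot q$ and $q\cdot p$. As
in~\cite{CHM}, the eliminator sends a filler to a filler in the motive.

One may want every type to carry a specified homogeneous filling
operation, equal to the constructor for the types being defined. For this
we replace $U_\kappa$ by the type of codes equipped with such an
operation. It is a trivial fibration over $U_\kappa$, hence again a
universe as in (A4), and we equip the code of $S$ with the operation
$\mathsf{fill}$ at constant $\alpha$.

\paragraph{The Cauchy reals}
The definition of~\cite[Section~11.3]{HoTT} has a sort $\mathbb R$ and a
sort $x\sim_\varepsilon y$ of arity
$(\varepsilon:\mathbb Q_+)\,(x\,y:\mathbb R)$. Among its constructors are
\begin{align*}
  \mathsf{lim}&:(x:\mathbb Q_+\to\mathbb R)\,
    \bigl(\Pi(\delta\,\varepsilon:\mathbb Q_+)\,
    x_\delta\sim_{\delta+\varepsilon}x_\varepsilon\bigr)\to\mathbb R,\\
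  \mathsf{eq}&:(x\,y:\mathbb R)\,
    \bigl(\Pi(\varepsilon:\mathbb Q_+)\,x\sim_\varepsilon y\bigr)
    \to\Path_{\mathbb R}(x,y).
\end{align*}
The other constructors are also instances of the schema. So these reals
exist, in the first universe, in every Grothendieck $\infty$-topos.

\subsection{Induction-recursion and Mahlo cardinals}

Take a sort $S$ with trivial arity and value type $U_\kappa$, so that
$\bar x$ is the code associated with $x:S$. Besides codes for base types
we may declare
\begin{align*}
  \mathsf{pi}&:(x:S)\,(y:\El\,\bar x\to S)\to S,\\
  \mathsf{ua}&:(x\,y:S)\,(e:\Equiv(\El\,\bar x,\El\,\bar y))\to\Path_S(x,y).
\end{align*}
The value of $\mathsf{pi}$ is the code of the dependent product, and the
value of $\mathsf{ua}$ is the path given by univalence. This is a higher
inductive-recursive universe of the kind proposed in~\cite{Shu14}. If
$\kappa$ is Mahlo, it is itself an element of $U_\kappa$. For the schema
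as a whole this hypothesis cannot be weakened.

\begin{proposition}\label{prop:mahlo}
Let $\EE$ be simplicial sets and let $\kappa$ be inaccessible. If every
signature over $1$ with $\kappa$-small external types and shapes has a
$\kappa$-small algebra, then $\kappa$ is Mahlo.
\end{proposition}
\begin{proof}
Let $E\subseteq\kappa$ be closed and unbounded, and let $n(\alpha)$ be the
least member of $E$ greater than $\alpha$. Take one sort $S$, whose value
type is the discrete simplicial set $\kappa$. The sets
$[\alpha]=\{\beta\mid\beta<\alpha\}$ form a small Kan fibration over it.
Take a constructor $z:S$ with value $n(\omega)$, and a constructor
\[
  \mathsf{sup}:(x:S)\,(y:[\bar x]\to S)\to S
  \qquad\text{with value}\qquad
  n\bigl(\max(\bar x,\sup\nolimits_\beta\bar y_\beta)\bigr).
\]
In a small algebra, the supremum $\lambda$ of the values of the vertices
is less than $\kappa$. Using $\mathsf{sup}$ we see that every value is
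exceeded by a value in $E$. So $\lambda$ is not a value, and
$\lambda\in E$. Let $\alpha<\lambda$ and $h\colon\alpha\to\lambda$. Choose
vertices $x$ with $\bar x\geq\alpha$ and $y_\beta$ with
$\bar y_\beta\geq h(\beta)$ for $\beta<\alpha$, and let the remaining
$y_\beta$ be $z$. The value of $\mathsf{sup}(x,y)$ is less than $\lambda$
and bounds $h$. Hence $\lambda$ is a regular cardinal.
\end{proof}

\section{Conclusions and related work}\label{sec:concl}

We have shown that the strict univalent universes of every Grothendieck
$\infty$-topos can be closed under a general class of higher inductive,
inductive-inductive and inductive-recursive types. The construction never
examines the fibrations of the model, and it defines no transport
operation on constructors. Fibrancy of the small subalgebra comes from an
equivalence with a small fibration, and univalence makes this equivalence
available over the whole object of parameters.

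This generality has a price. We use the axiom of choice, and transport in
our types has no specified computation rule. So the results do not
replace the constructive and computational content of~\cite{CHM,CH}, and a
constructive version remains to be found. Also, the boundaries in our
schema may use filling operations but not arbitrary eliminators. The
signatures of~\cite{KK} use the eliminator of the identity type and have
propositional computation rules, and we have not constructed a general
translation from them to ours.

\paragraph{Related work}
The free addition of fillers and the use of dependent products to obtain
stability are taken from~\cite{LS}, where they are applied to a single
sort. Treating composition as a constructor, so that it can occur in
boundaries, is the method of~\cite{CHM}. Our description of signatures by
dependent sorts, and of elimination by displayed algebras,
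follows~\cite{KK,KKA}. In~\cite{KKA} initial algebras are constructed for
finitary signatures in the presence of uniqueness of identity proofs.

Inductive-recursive definitions are due to Dybjer~\cite{Dybjer}. Their
set-theoretic model using a Mahlo cardinal is due to Dybjer and
Setzer~\cite{DS}, and the closure argument of Appendix~\ref{sec:app}
adapts theirs.

The cubical method has been extended to constructive sheaf
models~\cite{CRS,CHS}, whose universes are closed under the higher
inductive types treated by the methods of~\cite{CHM}. In~\cite{CHS} it is
conjectured that these models present higher categories of sheaves. A
cubical model that classically presents the $\infty$-topos of spaces is
given in~\cite{ACCRS}. Uemura~\cite{Uemura} defines finitary higher
inductive types in $(\infty,1)$-categories by universal properties, a
setting in which strict computation rules do not arise.

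\appendix
\section{Appendix: construction of closed subalgebras}\label{sec:app}

We prove Proposition~\ref{prop:skolem}. Let $X$ be an algebra in a small
context $\Delta$, and let $(\nu,\sk)$ be a Skolem function on it. Since
the shapes are small, every element has less than $\kappa$ leaves. We
enlarge each $\sk(M)$ by adding:
\begin{itemize}
\item the restrictions of the members of $M\cap|X|$, and the
  amalgamations of covering families in $M\cap|X|$;
\item the leaves of the indices of the members of $M\cap|X|$;
\item the leaves of $c(a)$, for each constructor $c$ and each $a\in M$ in
  its arity.
\end{itemize}
The set $\sk(M)$ remains small, and now every closed subset satisfies
(R1)--(R3). By Lemma~\ref{lem:sub} it is enough to find a small closed
subset of $|X|$. Put
\[
  T_0=\emptyset,\qquad
  T_{\alpha+1}=T_\alpha\cup\bigcup\{\sk(M)\mid M\subseteq T_\alpha^+
  \text{ of size at most }\nu\},
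\]
and take unions at limit ordinals. Only finitely many telescopes and types
occur in the derivations in the signature, and we consider only these.

\paragraph{The stages are small}
Let $T\subseteq|X|$ be small. For each type $B$ over $F$ and each element
$a$ of $F(X)$, the members of $B(X)(a)$ with leaves in $T$ form a small
set. This follows by induction on $B$. For a sort the set embeds in $T$,
and for an external type it is a fiber of a small family. For a sum it is
a small sum of small sets, and for an extension type it embeds in a small
product of small sets. As $\Delta$ and the shapes are small, it follows by
induction on $F$ that the elements of $F(X)$ with leaves in $T$ form a
small set. In particular $T^+$ is small. Since $\kappa$ is inaccessible,
$T_\alpha$ is small for every $\alpha<\kappa$.

\paragraph{The choice of a stage}
For an extension type $\Ext{\Pi_KB}{e}$ over $F$ and $a\in F(X)(I)$, let
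$n(a)<\kappa$ be the number of pairs $(f,k)$ with $f\colon J\to I$ and
$k\in K(\bar af)$. Let $\theta(\alpha)$ be the supremum of the $n(a)$,
over all extension types and all $a$ with leaves in $T_\alpha$. By the
previous paragraph, $\theta(\alpha)<\kappa$ for $\alpha<\kappa$.

There is a regular cardinal $\lambda$ with $\nu<\lambda<\kappa$ such that
$\theta(\alpha)<\lambda$ for all $\alpha<\lambda$. If $\kappa$ is Mahlo,
this holds because the ordinals closed under $\theta$ form a closed
unbounded set. Otherwise the value types are small, and so each
$F(\DD_\Delta)$ is small by Lemma~\ref{lem:types}. As $n(a)$ depends only
on the image of $a$ in $F(\DD_\Delta)$, the function $\theta$ is bounded
below $\kappa$, and any sufficiently large successor cardinal below
$\kappa$ will do.

\paragraph{This stage is closed}
We claim that if $a$ in $F(X)$ has its leaves in $T_\alpha$ for some
$\alpha<\lambda$, and $b$ in $B(X)(a)$ has its leaves in $T_\lambda$, then
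$b$ has its leaves in $T_\beta$ for some $\beta<\lambda$. We argue by
induction on $B$. For a sort there is one leaf, and for an external type
there is none. For a sum we apply the induction hypothesis to $b_1$ over
$a$, and then to $b_2$ over $(a,b_1)$. For an extension type, each
$(af,k)$ has its leaves in $T_{\alpha+1}$, which contains the restrictions
of the members of $T_\alpha$. So each $b_{f,k}$ has its leaves in a stage
before $\lambda$. There are at most $\theta(\alpha)<\lambda$ pairs
$(f,k)$, and $\lambda$ is regular, which proves the claim.

Applied to the arities, the claim gives
$T_\lambda^+=\bigcup_{\alpha<\lambda}T_\alpha^+$. A subset
$M\subseteq T_\lambda^+$ of size at most $\nu<\lambda$ is therefore
contained in some $T_\alpha^+$ with $\alpha<\lambda$, and then
$\sk(M)\subseteq T_{\alpha+1}$. So $T_\lambda$ is small and closed.
\qed

\end{document}
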